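\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.4cm,right=2.4cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\bv}{\mathbf v}
\newcommand{\bu}{\mathbf u}
\newcommand{\hu}{\widehat{\mathbf u}}
\newcommand{\bn}{\mathbf n}
\newcommand{\bb}{\mathbf b}
\newcommand{\bm}{\mathbf m}
\newcommand{\bz}{\mathbf z}
\newcommand{\bff}{\mathbf f}
\newcommand{\bV}{\mathbf V}
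\newcommand{\bW}{\mathbf W}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bK}{\mathbf K}
\newcommand{\bS}{\mathbf S}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\vphi}{\varphi}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Two-Phase Flows on Evolving Surfaces: A Short Proof]
{Two-Phase Flows with Different Densities on Evolving Surfaces:
A Short Proof of Global Well-Posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Navier--Stokes/Cahn--Hilliard system, evolving surfaces,
singular potential, strict separation}
\subjclass[2020]{35Q35, 35D35, 76D03, 76T06}

\begin{abstract}
We give a short, self-contained proof of the theorem of Abels, Garcke, and
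Poiatti on global existence, uniqueness, and strict separation of strong
solutions to a Navier--Stokes/Cahn--Hilliard system with different densities
and a singular potential on a prescribed evolving surface. The chemical
potential is estimated by one identity for its material derivative, and
separation is deduced from the Lipschitz continuity of the order parameter.
A single perturbation estimate for a Stokes problem with frozen coefficients
yields both the local solution and its continuation. No earlier well-posedness
result for the system or for its nonlinear subsystems is used.
\end{abstract}
\maketitle

\section{Introduction}

A fluid membrane made of two components can flow and separate into phases while
its shape changes. Abels, Garcke, and Poiatti \cite{AGP1} derived a diffuse
interface model for this situation by carrying the model of \cite{AGG} over to
a family of closed surfaces $\Gamma(t)\subset\R^3$. If the motion of the surface
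is prescribed and the mobility equals one, then the tangential velocity $\bv$,
the pressure $\pi$, the order parameter $\vphi$, and the chemical potential
$\mu$ satisfy, on $\mathcal S=\bigcup_{t\in[0,T]}\{t\}\times\Gamma(t)$,
\begin{equation}\label{main}
\begin{cases}
\rho\bP\partial_t^\circ\bv+((\rho\bv+\bJ)\cdot\nabla_\Gamma)\bv
 +v_\bn\bH(\rho\bv+\bJ)-2\bP\dv_\Gamma(\nu(\vphi)\E(\bv))+\nabla_\Gamma\pi\\
\qquad=-\bP\dv_\Gamma(\nabla_\Gamma\vphi\otimes\nabla_\Gamma\vphi)
 +2\bP\dv_\Gamma(\nu(\vphi)v_\bn\bH)+\frac\rho2\nabla_\Gamma v_\bn^2,\\
\dv_\Gamma\bv=-Hv_\bn,\\
\partial_t^\circ\vphi+\bv\cdot\nabla_\Gamma\vphi=\Delta_\Gamma\mu,\\
\mu=-\Delta_\Gamma\vphi+\Psi'(\vphi).
\end{cases}
\end{equation}
The geometric data are the unit normal $\bn$, the normal velocity $v_\bn$, the
tangential projection $\bP$, the Weingarten map $\bH=\nabla_\Gamma\bn$, and
$H=\tr\bH$. We write $\partial_t^\circ$ for the normal time derivative and
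$\E(\bv)$ for the symmetric part of the covariant derivative of $\bv$. The
viscosity is $\nu$, the potential $\Psi$ has a derivative that blows up at
$\pm1$, and the density and the relative mass flux are
\begin{equation}\label{rho}
\rho=\rho(\vphi)=\frac{\tilde\rho_1+\tilde\rho_2}2
 +\frac{\tilde\rho_1-\tilde\rho_2}2\,\vphi,\qquad
\bJ=-\frac{\tilde\rho_1-\tilde\rho_2}2\,\nabla_\Gamma\mu .
\end{equation}

In the plane, global strong solutions are due to Giorgini \cite{Gio} in the
periodic case and to Abels, Garcke, and Giorgini \cite{AGGio} in bounded
domains. On evolving surfaces, the Cahn--Hilliard equation was treated in
\cite{CE,CEGP}, the Navier--Stokes equations in \cite{ORZ}, and the coupled
system with equal densities by Elliott and Sales \cite{ES}. For \eqref{main},
local well-posedness was proved in \cite{AGP1}, and global well-posedness with
strict separation from $\pm1$ in \cite{AGP2}. We know of no other proof of the
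global result. It uses the local theory of \cite{AGP1}, an existence theory for
the advective Cahn--Hilliard equation that involves three approximations, the
De Giorgi iteration of Gal and Poiatti \cite{GP}, and a higher-order velocity
estimate obtained by differentiating the viscous dissipation in time.

Our purpose is to prove the same theorem from textbook results alone. We keep
the outline of \cite{AGGio,AGP2}, in which the energy bound for $\bv$ leads to
a bound for $\nabla_\Gamma\mu$, and we simplify it in three ways.

First, we differentiate along the flow of the fluid. Advection and surface
motion then enter only through the total rate of strain, and the estimate for
$\nabla_\Gamma\mu$ follows from the single identity \eqref{key}. In flat
domains, material derivative estimates of this kind also appear in Chen and Du
\cite[Appendix~C]{CD}.

Second, separation needs no iteration. Since $\vphi$ is Lipschitz, it cannot be
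close to $\pm1$ at one point without being so on a disc, and this is excluded
by an $L^p$ bound for $\Psi'(\vphi)$. That bound is well known, see
\cite{Abels,GP}, and its use with Trudinger's inequality goes back to Miranville
and Zelik \cite{MZ}. Playing continuity against the integrability of a singular
function is a device familiar from thin film equations \cite{BF}.

Third, we prove no higher-order energy estimate for $\bv$. We freeze the
coefficients at one time, as is customary for quasilinear parabolic problems
\cite{PS}, and estimate the remainder once, in \eqref{rem}. Freezing at the
initial time gives a local solution. Freezing at the maximal time of existence
shows that the solution does not blow up. The frozen problems are self-adjoint,
and in two dimensions the regularity of the Stokes operator with variable
viscosity reduces to that of the Laplacian.

Section~\ref{sec:setting} contains the assumptions and the linear tools, and
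Section~\ref{sec:main} the statement of the theorem. The estimates for the
Cahn--Hilliard equation are derived in Section~\ref{sec:CH}, and the proof is
completed in Section~\ref{sec:proof}.

\section{Assumptions and Functional Setting}\label{sec:setting}

\subsection{Flow Map and Pullback of the System}
As in \cite{AGP2}, the surfaces $\Gamma(t)$ are closed, connected and oriented,
$\mathcal S$ is of class $C^6$, and $\int_{\Gamma(t)}Hv_\bn\,d\sigma=0$ for all
$t$. Then $\bn$ and $v_\bn$ are of class $C^5$, and so is the flow
$\Phi_t\colon M\to\Gamma(t)$ of $v_\bn\bn$, where $M:=\Gamma(0)$. Hence the
metric $g(t)$ that $\Phi_t$ induces on $M$ is of class $C^4$ on $[0,T]\times M$.

We pull back functions by composition with $\Phi_t$ and tangential fields by
$(D\Phi_t)^{-1}$, without changing their names. From now on $\nabla$, $\dv$,
$\Delta$, $\E$, scalar products, the $L^2$ norm $\norm{\cdot}$, integrals
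$\int f=\int_Mf\,d\sigma_t$, and mean values $\overline f$ refer to $g(t)$. A
subscript $s$ on an operator means that $g(s)$ is used instead. Let $\bK$ be the
pullback of the symmetric tensor $v_\bn\bH$. Since
$\bP\,\partial_tD\Phi_t=v_\bn\bH\,D\Phi_t$, we have
\begin{equation}\label{metric}
\partial_tg=2g(\bK\,\cdot,\cdot),\qquad
\partial_t\,d\sigma_t=\tr\bK\,d\sigma_t,\qquad \int\tr\bK=0,
\end{equation}
and $\partial_t^\circ\vphi$ and $\bP\partial_t^\circ\bv$ become
$\partial_t\vphi$ and $\partial_t\bv+\bK\bv$. Set
\[
D_t=\partial_t+\bv\cdot\nabla,\qquad \bS=\E(\bv)+\bK,\qquad
\bm=\rho\bv+\bJ,\qquad \bb=\tfrac12\nabla v_\bn^2 .
\]
Then \eqref{main} is equivalent to the following system on $[0,T]\times M$:
\begin{equation}\label{sys}
\N+\nabla\pi=0,\qquad \dv\bv=-\tr\bK,\qquad D_t\vphi=\Delta\mu,\qquad
\mu=-\Delta\vphi+\Psi'(\vphi),
\end{equation}
where, with $\nu=\nu(\vphi)$,
\[
\N:=\rho(\partial_t\bv+\bK\bv-\bb)+(\nabla\bv+\bK)\bm
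 -\dv(2\nu\bS-\nabla\vphi\otimes\nabla\vphi).
\]

\subsection{Function Spaces and Uniform Estimates}
We use the same symbols for spaces of functions and of vector fields on $M$, and
$L^2_\sigma$ denotes the divergence-free fields in $L^2$. The Sobolev norms of
the metrics $g(t)$ are uniformly equivalent. The evolving spaces
$L^p_{H^k}$ and $H^1_{H^k}$ of \cite{AGP2} are defined by pullback, and they
correspond to the usual Bochner spaces over $M$. For a compact interval
$I\subset[0,T]$ let
\begin{align*}
X_I&=H^1(I;L^2)\cap L^2(I;H^2)\hookrightarrow C(I;H^1)&&\text{(vector fields)},\\
Y_I&=H^1(I;H^1)\cap L^2(I;H^5)\hookrightarrow C(I;H^3)&&\text{(functions)},\\
Z_I&=H^1(I;H^{-1})\cap L^2(I;H^3)\hookrightarrow C(I;H^1)&&\text{(functions)}.
\end{align*}
In each case the norm is the sum of the three norms displayed. Integrals with a
factor in $H^{-1}$ are duality pairings.

We use the standard Sobolev, Poincar\'e and interpolation inequalities, and the
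following classical facts \cite{GT,Taylor}. Their constants are uniform in $t$,
because $g(t)$ ranges over a compact set of $C^4$ metrics. Elliptic regularity
gives
\begin{equation}\label{ell}
\norm{f-\overline f}_{H^{k+2}}\le C\norm{\Delta f}_{H^k}\quad(0\le k\le3),
\qquad \norm{\nabla f}_{L^\infty}\le C\norm{\Delta f}_{L^4},
\end{equation}
and $t\mapsto\Delta$ is continuous into $\cL(H^{k+2},H^k)$ for $0\le k\le 3$.
The inequalities of Trudinger, Ladyzhenskaya, and Korn read
\begin{equation}\label{ineq}
\norm f_{L^p}\le C\sqrt p\,\norm f_{H^1}\ \ (p\ge2),\quad
\norm f_{L^4}^2\le C\norm f\norm f_{H^1},\quad
\norm\bu_{H^1}\le C(\norm\bu+\norm{\E(\bu)}).
\end{equation}
Let $\perp$ denote rotation by a right angle, $\nabla^\perp f=(\nabla f)^\perp$,
and $\curl\bu=-\dv\bu^\perp$, so that $\curl\nabla^\perp=\Delta$. If $\kappa$
is the Gauss curvature, then divergence-free fields satisfy
\begin{equation}\label{hodge}
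2\dv\E(\bu)=\nabla^\perp\curl\bu+2\kappa\bu,\qquad
\norm\bu_{H^{k+1}}\le C(\norm\bu+\norm{\curl\bu}_{H^k})\quad(k=0,1).
\end{equation}
In \eqref{ell} and \eqref{hodge}, a finite right-hand side implies the
regularity on the left. Finally, $L^2=L^2_\sigma\oplus\nabla H^1$, and
$H^1\cap L^2_\sigma$ is dense in $L^2_\sigma$.

\subsection{Time Differentiation along the Flow}
For $f\in Y_I$ we have $\Delta f\in Z_I$ and
$\partial_t\Delta f=\Delta\partial_tf+\dot\Delta f$, where $\dot\Delta$ is a
second-order operator with bounded coefficients.

\begin{lemma}\label{lem:transport}
Let $\bv\in X_I$ satisfy $\dv\bv=-\tr\bK$. Then
\begin{align}
\ddt\int f&=\int D_tf&&\text{for }f\in Z_I,\label{T1}\\
\frac12\ddt\norm{\nabla f}^2&=-\int D_tf\,\Delta f-\int\bS\nabla f\cdot\nabla f
 &&\text{for }f\in Z_I,\label{T2}\\
D_t\Delta f&=\Delta D_tf-2\dv(\bS\nabla f)&&\text{for }f\in Y_I.\label{T3}
\end{align}
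\end{lemma}

\begin{proof}
Identity \eqref{T1} follows from \eqref{metric} and
$\int\bv\cdot\nabla f=\int f\tr\bK$. For $f\in C^1(I;H^3)$, \eqref{metric} and
integration by parts give
\begin{align*}
\frac12\ddt\norm{\nabla f}^2&=-\int\partial_tf\,\Delta f
 -\int\bK\nabla f\cdot\nabla f+\frac12\int\tr\bK\,|\nabla f|^2,\\
0&=-\int(\bv\cdot\nabla f)\Delta f-\int\E(\bv)\nabla f\cdot\nabla f
 -\frac12\int\tr\bK\,|\nabla f|^2 .
\end{align*}
The sum is \eqref{T2}. It extends to $Z_I$ by density, since
$\bv\in C(I;H^1)$. Now let $f\in Y_I$, and let $h\in H^3$ be independent of
time. Differentiate $\int\nabla f\cdot\nabla h=-\int h\Delta f$, using the
polarized form of \eqref{T2} on the left and \eqref{T1} on the right. The terms
$\int D_th\,\Delta f$ cancel, and we are left with
$\int h\,D_t\Delta f=\int D_tf\,\Delta h+2\int\bS\nabla f\cdot\nabla h$, which
is \eqref{T3}.
\end{proof}

\subsection{Two Linear Problems with Frozen Coefficients}
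Fix $s\in[0,T]$ and positive Lipschitz functions $\rho_s,\nu_s$ on $M$, and put
\[
\cL_s\bW:=\rho_s\partial_t\bW-\nabla_s^\perp(\nu_s\curl_s\bW).
\]

\begin{lemma}\label{lem:linear}
Let $I=[t_0,t_1]\subset[0,T]$. Let $\bW_0\in H^1$ with $\dv_s\bW_0=0$,
$\bR\in L^2(I;L^2)$, $\psi_0\in H^3$, and $Q\in L^2(I;H^1)$. Then the problems
\begin{gather*}
\cL_s\bW+\nabla_s\pi=\bR,\quad\dv_s\bW=0,\quad\bW(t_0)=\bW_0,\\
\partial_t\psi+\Delta_s^2\psi=Q,\quad\psi(t_0)=\psi_0
\end{gather*}
have unique solutions $\bW\in X_I$, $\nabla_s\pi\in L^2(I;L^2)$, and
$\psi\in Y_I$. With $C_0$ independent of $I$ and of the data,
\[
\norm\bW_{X_I}\le C_0\big(\norm{\bW_0}_{H^1}+\norm\bR_{L^2(I;L^2)}\big),\qquad
\norm\psi_{Y_I}\le C_0\big(\norm{\psi_0}_{H^3}+\norm Q_{L^2(I;H^1)}\big).
\]
\end{lemma}

\begin{proof}
In this proof the metric is $g(s)$. We recall a consequence of the spectral
theorem \cite{LM}. If $A\ge0$ is self-adjoint on a Hilbert space $\mathcal H$,
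then $u'+Au=f\in L^2(I;\mathcal H)$, $u(t_0)=u_0\in D(A^{1/2})$, has exactly one
solution in $H^1(I;\mathcal H)\cap L^2(I;D(A))\subset C(I;D(A^{1/2}))$. Its
norms in these three spaces are at most
$C(T)(\norm{u_0}_{D(A^{1/2})}+\norm f_{L^2(I;\mathcal H)})$.

For the second problem take $\mathcal H=H^1$ and $A=\Delta^2$. By \eqref{ell},
$D(A)=H^5$ and $D(A^{1/2})=H^3$.

For the first problem take $\mathcal H=L^2_\sigma$ with the weight $\rho_s$. Let
$A$ be the operator of the form $\int\nu_s\curl\bW\curl\bu$ on
$H^1\cap L^2_\sigma=D(A^{1/2})$, which is closed by \eqref{hodge}. Clearly
$H^2\cap L^2_\sigma\subset D(A)$. Conversely, let $\bW\in D(A)$. The
Lax--Milgram lemma provides $q\in H^1$ with
$-\int\nabla q\cdot\nabla h=\int\rho_sA\bW\cdot\nabla^\perp h$ for all
$h\in H^1$. Choosing $\bu=\nabla^\perp h$ in the form, we find
\[
\int(\nu_s\curl\bW-q)\,\Delta h=0\qquad\text{for all }h\in H^2 .
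\]
Thus $\nu_s\curl\bW-q$ is constant. Hence $\curl\bW\in H^1$, and $\bW\in H^2$ by
\eqref{hodge}. So $D(A)=H^2\cap L^2_\sigma$, with equivalent norms by the open
mapping theorem. If $f$ is the weighted orthogonal projection of $\bR/\rho_s$
onto $\mathcal H$, then $\bW'+A\bW=f$ says precisely that $\cL_s\bW-\bR$ is
orthogonal to $L^2_\sigma$ in $L^2$, that is, a gradient.
\end{proof}

\subsection{Assumptions on the Potential, the Viscosity and the Density}
Our hypotheses are those of \cite{AGP2}.
\begin{itemize}
\item[$(H_1)$] $\Psi(r)=F(r)-\frac{\theta_0}2r^2$, where
$F\in C([-1,1])\cap C^4((-1,1))$, $F(0)=F'(0)=0$, and $F''\ge\theta$ with
$0<\theta<\theta_0$. There are $c>0$ and $\beta>\frac12$ such that
\begin{equation}\label{growth}
|F'(\pm(1-2\delta))|\ge c\,|\ln\delta|^\beta\qquad\text{for all small }\delta>0.
\end{equation}
\item[$(H_2)$] $\nu\in C^2(\R)$ and $\nu\ge\nu_*>0$.
\item[$(H_3)$] $\rho$ and $\bJ$ are given by \eqref{rho} with
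$\tilde\rho_1,\tilde\rho_2>0$.
\end{itemize}
The logarithmic potential satisfies $(H_1)$ with $\beta=1$. Constants may always
depend on $\mathcal S$, $T$, $\Psi$, $\nu$, and $\rho$.

\section{Main Result}\label{sec:main}

\begin{definition}[Strong solution]\label{def}
A triple $(\bv,\pi,\vphi)$ is a strong solution on a compact interval
$I\subset[0,T]$ if
\begin{gather*}
\bv\in X_I,\qquad\pi\in L^2(I;H^1),\qquad
\vphi\in H^1(I;H^1)\cap L^\infty(I;W^{2,q})\ \text{ for all }q\in[2,\infty),\\
|\vphi|<1\ \text{ a.e.},\qquad \mu\in L^\infty(I;H^1)\cap L^2(I;H^3),
\end{gather*}
and \eqref{sys}, equivalently \eqref{main}, holds almost everywhere. The
pressure is normalized by $\overline\pi=0$.
\end{definition}

\begin{theorem}[Abels, Garcke, Poiatti \cite{AGP2}]\label{thm}
Let the assumptions of Section~\ref{sec:setting} hold. Let $\bv_0\in H^1$ with
$\dv_0\bv_0=-\tr\bK(0)$. Let $\vphi_0\in H^2$ satisfy
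$\norm{\vphi_0}_{L^\infty}\le1$, $|\overline{\vphi}_0|<1$, and
$\mu_0:=-\Delta_0\vphi_0+\Psi'(\vphi_0)\in H^1$. Then there is exactly one
strong solution on $[0,T]$ with $\bv(0)=\bv_0$ and $\vphi(0)=\vphi_0$. It
satisfies
\begin{equation}\label{sep}
\max_{[0,T]\times M}|\vphi|\le1-\delta,
\end{equation}
where $\delta>0$ depends on the initial data only through $\norm{\mu_0}_{H^1}$
and the energy
\[
E_0=\int_M\Big(\tfrac12\rho(\vphi_0)|\bv_0|^2+\tfrac12|\nabla_0\vphi_0|^2
 +\Psi(\vphi_0)\Big)d\sigma_0 .
\]
Moreover, $\vphi\in C([0,T];H^3)\cap L^2(0,T;H^5)$ and
$\mu\in H^1(0,T;H^{-1})$.
\end{theorem}

\begin{remark}
The condition on $\dv_0\bv_0$ is forced by \eqref{sys}, since
$\bv\in C(I;H^1)$. It is implicit in \cite{AGP2}, as are the normalization of
$\pi$ and the connectedness of $M$. The sign convention \eqref{rho} is that of
the model in \cite{AGP1} and in the introduction of \cite{AGP2}, and it gives
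the mass balance used in both papers. The regularity of $\vphi$ stated above
slightly improves on $L^\infty(0,T;H^3)\cap L^2(0,T;H^4)$ in \cite{AGP2}.
\end{remark}

\section{Regularity Results for the Advective Cahn--Hilliard Equation}
\label{sec:CH}

We begin with the equation for $\mu$ at a fixed time. The constants do not
depend on that time.

\begin{lemma}\label{lem:sep}
Let $\vphi\in H^2$ satisfy $|\vphi|<1$ a.e.\ and
$\mu:=-\Delta\vphi+\Psi'(\vphi)\in H^1$.
\begin{itemize}
\item[(i)] We have $\norm{\nabla\vphi}_{L^\infty}\le C(1+\norm{\nabla\mu})$.
\item[(ii)] If $\norm{\nabla\mu}\le L$ and $|\overline\vphi|\le1-\delta_0$ with
$\delta_0>0$, then $|\overline\mu|\le C(L,\delta_0)$.
\item[(iii)] If $\norm\mu_{H^1}\le L$, then there is $\delta=\delta(L)>0$ such
that
\[
\norm\vphi_{L^\infty}\le1-\delta,\qquad\norm\vphi_{H^3}\le C(L),\qquad
\norm\vphi_{H^5}\le C(L)(1+\norm\mu_{H^3}).
\]
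\end{itemize}
\end{lemma}

\begin{proof}
Put $h=F'(\vphi)-\overline\mu$ and $f=\mu-\overline\mu+\theta_0\vphi$, so that
$-\Delta\vphi+h=f$. For $k>0$ let $h_k=\max\{-k,\min\{h,k\}\}$. If $p\ge2$, then
$|h_k|^{p-2}h_k$ is a nondecreasing Lipschitz function of $\vphi$. Testing with
it gives $\norm{h_k}_{L^p}^p\le\norm f_{L^p}\norm{h_k}_{L^p}^{p-1}$. Letting
$k\to\infty$ and using \eqref{ineq}, we get
\begin{equation}\label{Lp}
\norm h_{L^p}\le\norm f_{L^p}\le C\sqrt p\,(1+\norm{\nabla\mu}).
\end{equation}
With $p=4$ this bounds $\norm{\Delta\vphi}_{L^4}$, and (i) follows from
\eqref{ell}.

Now let $\norm{\nabla\mu}\le L$, $x\in M$, and $0<\delta\le e^{-2}$. By (i), the
set $B=\{y:|\vphi(y)-\vphi(x)|\le\delta\}$ contains a disc of radius
$c(L)\delta$, so its area is at least $c'(L)\delta^2$. For $p=|\ln\delta|$ we
therefore have $|B|^{-1/p}\le C(L)$. Since the essential infimum of $|h|$ on $B$
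is at most $|B|^{-1/p}\norm h_{L^p}$, \eqref{Lp} provides a point $y$ with
$|\vphi(y)|<1$ and
\begin{equation}\label{point}
|\vphi(y)-\vphi(x)|\le\delta,\qquad
|F'(\vphi(y))-\overline\mu|\le C(L)\,|\ln\delta|^{1/2}.
\end{equation}
For (ii), choose $x$ with $\vphi(x)=\overline\vphi$ and take
$\delta=\min\{\delta_0/2,e^{-2}\}$. Then $|\vphi(y)|\le1-\delta_0/2$, and
\eqref{point} bounds $\overline\mu$.

In (iii) we know that $|\overline\mu|\le CL$. If $\pm\vphi(x)>1-\delta$ at some
point $x$, then \eqref{point} and the monotonicity of $F'$ give
$|F'(\pm(1-2\delta))|\le C(L)|\ln\delta|^{1/2}$. By \eqref{growth} this is false
for a small $\delta=\delta(L)$, and the first bound follows. Together with (i)
it bounds $\Psi'(\vphi)$ in $H^1$, hence $\vphi$ in $H^3$ by \eqref{ell}. As
$\Psi'\in C^3$ and $H^3\hookrightarrow W^{2,4}\cap W^{1,\infty}$, the function
$\Psi'(\vphi)$ is then bounded in $H^3$, and \eqref{ell} gives the last bound.
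\end{proof}

\begin{corollary}\label{cor}
A solution of \eqref{sys} with $\bv\in X_I$ and $\pi\in L^2(I;H^1)$ is strong if
and only if $\vphi\in Y_I$ and $\max_{I\times M}|\vphi|<1$. In this case
$\mu\in Z_I$.
\end{corollary}

\begin{proof}
For a strong solution, apply Lemma~\ref{lem:sep}(iii) at almost every time.
Conversely, the two conditions imply that $\Delta\vphi$ and $\Psi'(\vphi)$
belong to $Z_I$, and $H^3\hookrightarrow W^{2,q}$ for all $q<\infty$.
\end{proof}

\begin{proposition}\label{prop}
Let $(\bv,\pi,\vphi)$ be a strong solution on $I=[0,T_0]$ with
$\norm{\mu(0)}_{H^1}+\norm\bv_{L^2(I;H^1)}\le L$. There are $\delta(L)>0$ and
$C(L)$, independent of $T_0$, such that
\[
\max_{I\times M}|\vphi|\le1-\delta(L),\qquad
\norm\mu_{L^\infty(I;H^1)}+\norm\mu_{L^2(I;H^3)}+\norm\vphi_{Y_I}\le C(L).
\]
\end{proposition}

\begin{proof}
By Corollary~\ref{cor}, Lemma~\ref{lem:transport} applies to $\vphi$ and $\mu$.
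From \eqref{T3} and $D_t\vphi=\Delta\mu$ we obtain
\[
D_t\mu=-\Delta^2\mu+\Psi''(\vphi)\Delta\mu+2\dv(\bS\nabla\vphi)
\qquad\text{in }L^2(I;H^{-1}).
\]
Inserting this into \eqref{T2} yields
\begin{equation}\label{key}
\frac12\ddt\norm{\nabla\mu}^2+\norm{\nabla\Delta\mu}^2
 +\int\Psi''(\vphi)|\Delta\mu|^2
=2\int\bS\nabla\vphi\cdot\nabla\Delta\mu-\int\bS\nabla\mu\cdot\nabla\mu .
\end{equation}
We have $\Psi''\ge-\theta_0$ and
$\norm{\mu-\overline\mu}_{H^3}\le C\norm{\nabla\Delta\mu}$. Moreover,
$\norm{\Delta\mu}^2$ and $\norm{\nabla\mu}_{L^4}^2$ are both at most
$C\norm{\nabla\mu}\norm{\nabla\Delta\mu}$. Hence Lemma~\ref{lem:sep}(i) and
Young's inequality give
\[
\ddt\norm{\nabla\mu}^2+\norm{\nabla\Delta\mu}^2
\le C(1+\norm\bS^2)(1+\norm{\nabla\mu}^2).
\]
By Gronwall's lemma, $\nabla\mu$ is bounded in $L^\infty(I;L^2)\cap L^2(I;H^2)$.

Lemma~\ref{lem:sep}(iii) at $t=0$ gives $|\overline\vphi(0)|\le1-\delta_0(L)$.
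The mean $\overline\vphi$ is constant in time by \eqref{T1}, since the area is
constant. So part (ii) of the lemma bounds $\overline\mu$. Part (iii) then gives
the separation and bounds $\vphi$ in $L^\infty(I;H^3)\cap L^2(I;H^5)$. Finally,
$\partial_t\vphi=\Delta\mu-\bv\cdot\nabla\vphi$ is bounded in $L^2(I;H^1)$,
because $\norm{\bv\cdot\nabla\vphi}_{H^1}\le C\norm\bv_{H^1}\norm\vphi_{H^3}$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

\noindent\textbf{Step 0. A frozen problem for a divergence-free velocity.}
Fix $s\in[0,T]$ and $\vphi_s\in H^3$ with $\max|\vphi_s|<1$, and put
$\rho_s=\rho(\vphi_s)$, $\nu_s=\nu(\vphi_s)$. Define $j$ and $\bG$ by
$d\sigma_t=j\,d\sigma_s$ and $g(t)=g(s)(\bG\,\cdot,\cdot)$. Then
\[
j\dv\bu=\dv_s(j\bu),\qquad\bG\nabla\pi=\nabla_s\pi,\qquad
\partial_tj=j\tr\bK,\qquad\int_M\partial_tj\,d\sigma_s=0 .
\]
Let $\bz=-\nabla_s\Delta_s^{-1}\partial_tj$. By \eqref{ell},
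$\bz\in C([0,T];H^4)\cap C^1([0,T];H^3)$, so $\bz$, $\nabla\bz$, $\nabla^2\bz$,
and $\partial_t\bz$ are bounded. We substitute
\[
\bv=j^{-1}(\bW+\bz),
\]
an intrinsic form of the Piola transform used in \cite{ORZ,AGP1}. The constraint
$\dv\bv=-\tr\bK$ becomes $\dv_s\bW=0$, and \eqref{sys} is equivalent to
\begin{equation}\label{frozen}
\cL_s\bW+\nabla_s\pi=\bR,\qquad\dv_s\bW=0,\qquad
\partial_t\vphi+\Delta_s^2\vphi=Q,
\end{equation}
where the following expressions are regarded as functions of $(\bW,\vphi)$:
\[
\bR:=\cL_s\bW-\bG\N,\qquad
Q:=(\Delta_s^2-\Delta^2)\vphi+\Delta\Psi'(\vphi)-\bv\cdot\nabla\vphi .
\]

Let $\bW\in X_I$ with $\dv_s\bW=0$, and let $\vphi\in Y_I$ with
$\max|\vphi|<1$ and $\norm\vphi_{L^\infty(I;H^3)}\le r$. We write $C_r$ for
constants that depend on $r$, $s$, and $\vphi_s$, but not on $I$. By
\eqref{hodge}, the principal parts of $\cL_s\bW$ and $\bG\N$ are
\[
\rho_s\partial_t\bW-2\nu_s\dv_s\E_s(\bW)\qquad\text{and}\qquad
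j^{-1}\bG\big(\rho\,\partial_t\bW-2\nu\dv\E(\bW)\big).
\]
They agree when $t=s$ and $\vphi=\vphi_s$, and their coefficients are Lipschitz
in $(t,\vphi)$. Apart from $\bG(\nabla\bv+\bK)\bm$ and
$\bG\dv(\nabla\vphi\otimes\nabla\vphi)$, the other terms of $\bR$ are affine in
$(\bW,\nabla\bW)$. Their coefficients are bounded, because $\nabla\vphi$ and
$\nabla\vphi_s$ are. Therefore
\[
|\bR|\le C_r\Big[(|t-s|+|\vphi-\vphi_s|)(|\partial_t\bW|+|\nabla^2\bW|)
 +(1+|\bm|)(1+|\bW|+|\nabla\bW|)+|\nabla^2\vphi|\Big].
\]
By \eqref{ineq}, the norms of $\bW$ and $\nabla\bW$ in $L^4(I\times M)$ are at
most $C\norm\bW_{X_I}$, with $C$ independent of $I$. H\"older's inequality now
gives
\begin{equation}\label{rem}
\begin{gathered}
\norm\bR_{L^2(I;L^2)}\le C_r\,\eta_I\,(1+\norm\bW_{X_I}),\\
\eta_I:=\max_{I\times M}\big(|t-s|+|\vphi-\vphi_s|\big)+|I|^{1/2}
 +\norm\bm_{L^4(I\times M)} .
\end{gathered}
\end{equation}

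\medskip
\noindent\textbf{Step 1. Existence of a local strong solution.}
Let $s<T$, let $\vphi_s$ be as in Step~0, and let $\bv_s\in H^1$ satisfy
$\dv_s\bv_s=-\tr\bK(s)$. We construct a strong solution with these initial
values on $I=[s,s+\tau]$ for some $\tau>0$. Put $\bW_s=\bv_s-\bz(s)$ and
$r=C_0(\norm{\bW_s}_{H^1}+\norm{\vphi_s}_{H^3}+1)$, and define
\[
\cB=\big\{(\bW,\vphi):\ \norm\bW_{X_I}\le r,\ \norm\vphi_{Y_I}\le r,\
\dv_s\bW=0,\ (\bW,\vphi)(s)=(\bW_s,\vphi_s)\big\}.
\]
This set is convex, and it is nonempty by Lemma~\ref{lem:linear}. By the
Aubin--Lions--Simon lemma \cite{Simon}, the embeddings
\begin{equation}\label{compact}
X_I\hookrightarrow L^2(I;H^1),\qquad
Y_I\hookrightarrow C(I;C^1)\cap L^2(I;H^4)
\end{equation}
are compact. Hence $\cB$ is compact in $L^2(I\times M)$, and on $\cB$
convergence in $L^2(I\times M)$ is the same as weak convergence in
$X_I\times Y_I$.

On $\cB$ we have $\norm{\vphi(t)-\vphi_s}_{H^1}\le r\tau^{1/2}$, so
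$|\vphi-\vphi_s|\le C_r\tau^{1/4}$ by interpolation with $H^3$. For small
$\tau$, all values of $\vphi$ thus lie in a fixed compact subinterval of
$(-1,1)$. Then $C_r$ bounds $\Psi'(\vphi)$ in $L^\infty(I;H^3)$, $\mu$ in
$L^\infty(I;H^1)\cap L^2(I;H^3)$, and $\bv$ in $L^\infty(I;H^1)$. Consequently,
\begin{gather*}
\norm\bm_{L^4(I\times M)}^4
\le C\int_I\big(\norm\bv_{H^1}^4+\norm\mu_{H^1}^3\norm\mu_{H^3}\big)\,dt
\le C_r\tau^{1/2},\\
\norm Q_{L^2(I;H^1)}
\le r\max_{t\in I}\norm{\Delta_s^2-\Delta^2}_{\cL(H^5,H^1)}+C_r\tau^{1/2}.
\end{gather*}
In view of \eqref{rem}, we can fix $\tau$ so small that
$\norm\bR_{L^2(I;L^2)}\le1$ and $\norm Q_{L^2(I;H^1)}\le1$ on $\cB$. Let
$\Lambda(\bW,\vphi)$ be the solution from Lemma~\ref{lem:linear} with right-hand
sides $(\bR,Q)$ and initial values $(\bW_s,\vphi_s)$. By the choice of $r$,
$\Lambda$ maps $\cB$ into itself.

To see that $\Lambda$ is continuous, let $(\bW_k,\vphi_k)\to(\bW,\vphi)$ in
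$\cB$. By \eqref{compact}, $\nabla\bv_k$, $\bm_k$, and $Q_k$ converge in
$L^2(I\times M)$. In $\bR_k$, the weakly convergent derivatives
$\partial_t\bW_k$ and $\nabla^2\bW_k$ are multiplied by uniformly convergent
coefficients, and all other terms converge in $L^1(I\times M)$. Being bounded,
$(\bR_k,Q_k)$ therefore converges weakly to $(\bR,Q)$ in
$L^2(I;L^2)\times L^2(I;H^1)$. The solution operator of Lemma~\ref{lem:linear}
is bounded and linear, so
$\Lambda(\bW_k,\vphi_k)\rightharpoonup\Lambda(\bW,\vphi)$ in $X_I\times Y_I$.
Schauder's theorem now gives a fixed point. It solves \eqref{frozen}, and it
defines a strong solution by Corollary~\ref{cor}.

\medskip
\noindent\textbf{Step 2. Energy estimate.}
Consider a strong solution on $I=[0,T_0]$ with initial values
$(\bv_0,\vphi_0)$. By \eqref{rho} and \eqref{sys},
$\partial_t\rho+\rho\tr\bK=-\dv\bm$. Together with \eqref{metric}, this gives
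\begin{equation}\label{kin}
\frac12\ddt\int\rho|\bu|^2
=\int\big(\rho(\partial_t\bu+\bK\bu)+(\nabla\bu)\bm\big)\cdot\bu
\qquad\text{for all }\bu\in X_I .
\end{equation}
Let $\hu=j^{-1}\bz$ be taken from Step~0 with $s=0$, and put $\bV=\bv-\hu$ and
$\widehat\bS=\E(\hu)+\bK$. Then $\dv\bV=0$ and $\E(\bV)=\bS-\widehat\bS$.
Testing the momentum equation with $\bV$ and using \eqref{kin}, we obtain
\[
\frac12\ddt\int\rho|\bV|^2
 +\int(2\nu\bS-\nabla\vphi\otimes\nabla\vphi):(\bS-\widehat\bS)
=-\int\big(\rho(\partial_t\hu+\bK\hu-\bb)+(\nabla\hu+\bK)\bm\big)\cdot\bV .
\]
On the other hand, \eqref{T1} and \eqref{T2} give
\[
\ddt\int\Big(\frac12|\nabla\vphi|^2+\Psi(\vphi)\Big)+\norm{\nabla\mu}^2
=-\int\bS\nabla\vphi\cdot\nabla\vphi .
\]
When we add the two identities, the terms $\int\bS\nabla\vphi\cdot\nabla\vphi$
cancel. The functions $\hu$, $\partial_t\hu$, $\nabla\hu$, $\bK$, $\bb$, and
$\nu$ are bounded, and $|\bm|\le C(1+|\bV|+|\nabla\mu|)$. So Young's inequality
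yields
\[
\ddt\int\Big(\frac\rho2|\bV|^2+\frac12|\nabla\vphi|^2+\Psi(\vphi)\Big)
 +\nu_*\norm\bS^2+\frac12\norm{\nabla\mu}^2
\le C\big(1+\norm\bV^2+\norm{\nabla\vphi}^2\big).
\]
On $[-1,1]$, $\Psi$ is bounded and $\rho$ has a positive lower bound. By
Gronwall's lemma and Korn's inequality,
\begin{equation}\label{energy}
\norm\bv_{L^\infty(I;L^2)}+\norm\bv_{L^2(I;H^1)}\le C(E_0),
\qquad\text{independently of }T_0 .
\end{equation}

\medskip
\noindent\textbf{Step 3. Extension to $[0,T]$.}
Since $\Psi'(\vphi_0)=\mu_0+\Delta_0\vphi_0\in L^2$, we have $|\vphi_0|<1$ a.e.
By Lemma~\ref{lem:sep}(iii), $\vphi_0\in H^3$ and $\max|\vphi_0|<1$, so Step~1
applies with $s=0$. Let $T_*\in(0,T]$ be the supremum of all $T_0$ for which a
strong solution with the given initial values exists on $[0,T_0]$. These
solutions agree on common intervals by Step~4, whose proof is independent of
this step.

By \eqref{energy} and Proposition~\ref{prop}, we have
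$\vphi\in Y_{[0,T_*]}\subset C([0,T_*];H^3)$ and $|\vphi|\le1-\delta$, where
$\delta$ depends on the initial data only through $E_0$ and
$\norm{\mu_0}_{H^1}$. Furthermore, $\bv$ and $\nabla\mu$ belong to
$L^\infty(0,T_*;L^2)\cap L^2(0,T_*;H^1)$. Hence $\bm\in L^4((0,T_*)\times M)$ by
\eqref{ineq}.

Now apply Step~0 with $s=T_*$, $\vphi_s=\vphi(T_*)$, and
$r=\norm\vphi_{L^\infty(0,T_*;H^3)}$. What we have just shown implies that
$\eta_{[t_0,T_*]}\to0$ as $t_0\uparrow T_*$. Fix $t_0<T_*$ with
$C_0C_r\eta_{[t_0,T_*]}\le\frac12$. For every $I=[t_0,t_1]$ with $t_1<T_*$,
Lemma~\ref{lem:linear} and \eqref{rem} give
\[
\norm\bW_{X_I}\le C_0\norm{\bW(t_0)}_{H^1}+\tfrac12\big(1+\norm\bW_{X_I}\big).
\]
We absorb the last term and let $t_1\uparrow T_*$. This shows that
$\bv\in X_{[0,T_*]}$, and then $\pi\in L^2(0,T_*;H^1)$ by \eqref{frozen} and
\eqref{rem}. Thus the solution is strong on the closed interval $[0,T_*]$. If
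$T_*<T$, then Step~1 with the initial values $(\bv,\vphi)(T_*)$ extends it
beyond $T_*$, which is impossible. Hence $T_*=T$. This proves existence and
\eqref{sep}, and the additional regularity follows from Corollary~\ref{cor}.

\medskip
\noindent\textbf{Step 4. Uniqueness.}
Let $(\bv_i,\pi_i,\vphi_i)$, $i=1,2$, be strong solutions on $I=[0,T_0]$ with
the same initial values, and let $\bv,\pi,\vphi,\mu$ denote the differences. In
this step constants may depend on both solutions. By Corollary~\ref{cor}, the
$\vphi_i$ lie in $Y_I$ and are separated from $\pm1$. We have $\dv\bv=0$, and
$\overline\vphi=0$ by \eqref{T1}. So $\norm\vphi_{H^2}\le C\norm{\Delta\vphi}$
and $\norm\vphi_{H^4}\le C\norm{\Delta^2\vphi}$. As $H^2$ is an algebra and
$\Psi''\in C^2$,
\[
\norm{\Psi'(\vphi_1)-\Psi'(\vphi_2)}_{H^2}
=\Big\lVert\vphi\int_0^1\Psi''(\vphi_2+\lambda\vphi)\,d\lambda\Big\rVert_{H^2}
\le C\norm\vphi_{H^2}.
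\]
The right-hand side of
\[
\partial_t\vphi+\Delta^2\vphi=\Delta\big(\Psi'(\vphi_1)-\Psi'(\vphi_2)\big)
 -\bv\cdot\nabla\vphi_1-\bv_2\cdot\nabla\vphi
\]
therefore has $L^2$ norm at most $C(\norm{\Delta\vphi}+\norm\bv)$. We test with
$\Delta^2\vphi$. The terms containing $\dot\Delta$ and $\tr\bK$ contribute at
most $C\norm\vphi_{H^2}^2$, so
\begin{equation}\label{u1}
\ddt\norm{\Delta\vphi}^2+\norm{\Delta^2\vphi}^2
\le C\big(\norm{\Delta\vphi}^2+\norm\bv^2\big).
\end{equation}

The difference of the momentum equations is
\[
\rho_1(\partial_t\bv+\bK\bv)+(\nabla\bv)\bm_1-\dv(2\nu_1\E(\bv))+\nabla\pi=\bff,
\]
where the index $i$ marks quantities formed with the $i$-th solution and
\begin{align*}
\bff={}&(\rho_2-\rho_1)(\partial_t\bv_2+\bK\bv_2-\bb)
 -(\nabla\bv_2+\bK)(\bm_1-\bm_2)\\
&+\dv\big(2(\nu_1-\nu_2)\bS_2-\nabla\vphi_1\otimes\nabla\vphi
 -\nabla\vphi\otimes\nabla\vphi_2\big).
\end{align*}
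Since $\norm\mu_{H^2}\le C\norm\vphi_{H^4}$, we have
\[
\norm{\rho_1-\rho_2}_{L^\infty}+\norm{\nu_1-\nu_2}_{W^{1,\infty}}
 +\norm{\bm_1-\bm_2}_{L^4}\le C\big(\norm\bv_{H^1}+\norm\vphi_{H^4}\big).
\]
Hence $\norm\bff\le Ca(t)(\norm\bv_{H^1}+\norm{\Delta^2\vphi})$, where
$a:=1+\norm{\partial_t\bv_2}+\norm{\bv_2}_{H^2}\in L^2(I)$. We test with $\bv$
and use \eqref{kin} for the first solution. The inequalities of Korn and Young
give
\[
\frac12\ddt\int\rho_1|\bv|^2+2\nu_*\norm{\E(\bv)}^2\le\norm\bff\norm\bv
\le2\nu_*\norm{\E(\bv)}^2+\norm{\Delta^2\vphi}^2+Ca^2\norm\bv^2 .
\]
Adding \eqref{u1}, we arrive at
\[
\ddt\Big(\frac12\int\rho_1|\bv|^2+\norm{\Delta\vphi}^2\Big)
\le Ca^2\Big(\frac12\int\rho_1|\bv|^2+\norm{\Delta\vphi}^2\Big).
\]
By Gronwall's lemma, $\bv=0$ and $\vphi=0$. Then $\nabla\pi=0$, and so $\pi=0$.
The proof of Theorem~\ref{thm} is complete. \qed

\end{document}
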